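\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\newcommand{\rd}{/}
\newcommand{\nn}{{\sim}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Heyting residuated lattices with co-implication or involution]{Finite Embeddability for Heyting Residuated Lattices with Co-implication or Involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
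Every finite subset of an integral distributive lattice-ordered monoid lies in a finite sublattice that carries a homomorphic image of the subalgebra generated by the subset. We use this to extend the finite embeddability property of Heyting residuated lattices to their expansions by a co-implication, by arbitrary operators, or by a cyclic or periodic involution. With a co-implication, the property passes to every subvariety defined by lattice-monoid equations. With an involution, a single such equation can make the quasi-equational theory undecidable.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the finite embeddability property (FEP) for integral residuated lattices with a distributive lattice reduct. Gil-F\'erez, Spada, Tsinakis and Zhou used join-completions to prove the FEP for the variety of \emph{Heyting residuated lattices}, that is, integral residuated lattices equipped with a Heyting implication \cite[Theorem~5.14]{GSTZ}. They also gave a proof for cyclic involutive integral residuated lattices, without distributivity \cite[Theorem~5.16]{GSTZ}. We strengthen the first of these theorems in several directions. In particular, we prove the FEP for algebras that have both a Heyting implication and an involution.

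The finiteness argument of \cite{GSTZ} goes back to Blok and van Alten \cite{BvA02,BvA05}; for the distributive case see also \cite{Bus11}. The strongest earlier result we know for Heyting residuated lattices is due to Galatos and Jipsen \cite{GJ17}, who obtain the FEP for all subvarieties defined by equations in $\wedge,\vee,\cdot,\ut$. Integrality cannot simply be omitted, since without it even the equational theory is undecidable \cite{GJKR}.

There are two obstacles to enlarging the language. The finite algebra of \cite{GSTZ} is a closure system in a lattice of order-ideals. Its joins need not all be joins of the original algebra, so the construction gives no control over a co-implication. Moreover, the double negation nucleus used there to restore an involution need not preserve distributivity.

The article is arranged as follows. Section~\ref{s:prelim} fixes the terminology. In Section~\ref{s:finite} we remove the first obstacle by finding the finite algebra on a \emph{sublattice} of the given one.

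\begin{thm}[See Theorem~\ref{t:main}]\label{A}
Let $\m P$ be an integral distributive $\ell$-monoid generated by a finite set $B$. There is a finite sublattice $D\supseteq B\cup\{\ut\}$ of $\m P$ such that the map $\gamma\colon p\mapsto\min\{d\in D\mid p\le d\}$ is a homomorphism from $\m P$ onto $\pair{D,\wedge,\vee,\circ,\ut}$, where $x\circ y=\gamma(xy)$.
\end{thm}

Section~\ref{s:double} applies this to \emph{double Heyting residuated lattices}, which have a co-implication in addition to the Heyting implication. The axioms allowed there, called guarded clauses, include all positive universal sentences in $\wedge,\vee,\cdot,0,\ut$ and all universal sentences of lattice theory.

\begin{thm}[See Theorems~\ref{t:double} and~\ref{t:operators}]\label{B}
Every class of double Heyting residuated lattices defined by guarded clauses has the FEP. This remains true if arbitrary operators, dual operators and their residuals are added to the language.
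\end{thm}

The co-implication may be left out, so Theorem~\ref{B} contains the results on Heyting residuated lattices quoted above. The FEP was known for double Heyting algebras without a multiplication (see \cite[Theorem~6.24]{DKT}).

In Section~\ref{s:inv} we overcome the second obstacle by combining Theorem~\ref{A} with a twist construction. An involutive algebra is \emph{$n$-periodic} if the $n$th power of its double negation is the identity. The case $n=1$ is the cyclic case considered in \cite{GSTZ}.

\begin{thm}[See Theorem~\ref{t:inv}]\label{C}
For every $n\geq1$, the varieties of $n$-periodic involutive Heyting residuated lattices and of $n$-periodic distributive involutive integral residuated lattices have the FEP. So do their subvarieties defined by linear equations, such as commutativity.
\end{thm}

Hence these varieties have decidable universal theories whenever the set of additional equations is finite. Decision procedures for the theorems of related logics with distribution and an involutive negation were given by Brady \cite{Bra91} and Kozak \cite{Koz11}. We know of no earlier proof of the FEP, or of the decidability of the universal theory, for the two varieties in Theorem~\ref{C}, even in the commutative case.

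Section~\ref{s:limits} shows that Theorem~\ref{C} fails if periodicity is dropped, and also if arbitrary equations in $\wedge,\vee,\cdot$ are allowed. Thus the theorem of Galatos and Jipsen survives the addition of a co-implication, but not that of an involution.

\begin{thm}[See Theorem~\ref{t:undec}]\label{D}
There is an equation in $\wedge,\vee,\cdot$ such that the commutative involutive Heyting residuated lattices satisfying it have an undecidable quasi-equational theory, and hence lack the FEP. The same holds without the Heyting implication.
\end{thm}

\section{Preliminaries}\label{s:prelim}

An \emph{integral distributive $\ell$-monoid} is an algebra $\m A=\pair{A,\wedge,\vee,\cdot,\ut}$ such that $\pair{A,\wedge,\vee}$ is a distributive lattice with top $\ut$, $\pair{A,\cdot,\ut}$ is a monoid, and multiplication distributes over binary joins on both sides. It follows that $xy\le x\wedge y$. The symbol $0$ always denotes a least element. When they exist, we write
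\begin{align*}
a\ld b&=\max\{x\mid ax\le b\}, & b\rd a&=\max\{x\mid xa\le b\},\\
a\to b&=\max\{x\mid a\wedge x\le b\}, & a\ominus b&=\min\{x\mid a\le b\vee x\}.
\end{align*}
The last operation is the \emph{co-implication}. Adding $\ld$ and $\rd$ to the language gives the distributive integral residuated lattices. Adding $\to$ as well gives the \emph{Heyting residuated lattices}, and adding $\ominus$ and $0$ to these gives the \emph{double Heyting residuated lattices}. In a finite distributive lattice, $\to$ and $\ominus$ always exist.

An integral residuated lattice with $0$ is \emph{involutive} if the maps $\nn x=x\ld 0$ and $\neg x=0\rd x$ are mutually inverse. They are then dual order automorphisms. Put $\delta x=\nn\nn x$. Since $\nn x=\neg\delta x$, we have
\begin{equation}\label{e:rot}
xy=0\iff y\cdot\delta x=0.
\end{equation}
Applying \eqref{e:rot} repeatedly gives $z\cdot\delta(xy)=0\iff z\cdot\delta x\cdot\delta y=0$, so $\delta$ is an automorphism. Residuation and \eqref{e:rot} also give
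\begin{equation}\label{e:inv}
x\ld y=\nn(\neg y\cdot x),\qquad y\rd x=\neg(x\cdot\nn y),\qquad y\ld\nn x=\nn(xy)=\nn y\rd\delta x.
\end{equation}
The algebra is \emph{$n$-periodic} if $\delta^n$ is the identity. Commutative algebras are $1$-periodic. An involutive Heyting residuated lattice has a co-implication, namely $x\ominus y=\neg(\nn y\to\nn x)$.

A class $\mathcal K$ has the \emph{FEP} if, for every $\m A\in\mathcal K$ and every finite $B\subseteq A$, there is an injection of $B$ into a finite member of $\mathcal K$ that preserves each operation whenever its arguments and its value lie in $B$. A finitely axiomatized universal class of finite type with the FEP has a decidable universal theory (see \cite{BvA02}).

We use Higman's theorem in the following form.

\begin{theorem}[\cite{Hig52}]\label{t:higman}
Let $\m M$ be a finitely generated algebra with finitely many finitary operations. Suppose that $M$ is partially ordered so that every operation is order-preserving and takes values below each of its arguments. Then every infinite sequence in $M$ has an infinite subsequence $m_1\geq m_2\geq\cdots$.
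\end{theorem}

\section{Finite nucleus-systems of distributive $\ell$-monoids}\label{s:finite}

Throughout this section $\m A$ is an integral distributive $\ell$-monoid, $B$ is a finite subset of $A$ containing $\ut$, and $\m P$ is the subalgebra generated by $B$. Residuals computed in $\m P$ carry the subscript $\m P$. They need not agree with those of $\m A$, even when the latter exist.

The first lemma is the argument of Blok and van Alten, carried out inside $\m A$ rather than in a completion.

\begin{lemma}\label{l:acc}
The lattice $\m P$ satisfies the ascending chain condition. For all $p,c\in P$ the elements $p\ld_{\m P}c$, $c\rd_{\m P}p$ and $p\to_{\m P}c$ exist. For each $c\in P$ the set
\[
R(c)=\{\,p\ld_{\m P}c,\ c\rd_{\m P}p,\ p\to_{\m P}c\mid p\in P\,\}
\]
is finite and consists of elements $\geq c$.
\end{lemma}

\begin{proof}
Let $M$ be the closure of $B$ under $\wedge$ and $\cdot$. Both operations distribute over joins, so $P$ consists of the finite nonempty joins of elements of $M$. Theorem~\ref{t:higman} applies to $\pair{M,\wedge,\cdot}$.

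Suppose that $c_1<c_2<\cdots$ in $P$. Choose $m_i\in M$ with $m_i\le c_{i+1}$ and $m_i\nleq c_i$. There are $i<j$ with $m_j\le m_i$. Then $m_j\le c_{i+1}\le c_j$, a contradiction.

The set $\{q\in P\mid pq\le c\}$ contains $c$ and is closed under joins. By the chain condition it has a greatest element, so $p\ld_{\m P}c$ exists and is $\geq c$. Suppose that $m\ld_{\m P}c$ takes infinitely many values as $m$ ranges over $M$. Theorem~\ref{t:higman} yields $m_1\geq m_2\geq\cdots$ for which these values are pairwise distinct. They form a strictly ascending chain, which is impossible. Since $(\bigvee_i m_i)\ld_{\m P}c=\bigwedge_i(m_i\ld_{\m P}c)$, there are also only finitely many values $p\ld_{\m P}c$ with $p\in P$. The same proof applies to $\rd_{\m P}$ and $\to_{\m P}$.
\end{proof}

Let $D$ be the smallest sublattice of $\m P$ that contains $B$ and includes $R(c)$ for each $c\in D$. In the terminology of \cite{GSTZ}, the last condition makes $D$ a nucleus-system for both $\cdot$ and $\wedge$, provided that it is a closure system. The new point is that closing under joins as well does not destroy finiteness.

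\begin{lemma}\label{l:finite}
The set $D$ is finite.
\end{lemma}

\begin{proof}
Put $E_{-1}=\emptyset$, $E_0=B$ and
\[
E_{k+1}=E_k\cup\{x\vee y\mid x,y\in E_k\}\cup\bigcup_{x\in E_k}R(x).
\]
By Lemma~\ref{l:acc}, each $E_k$ is finite. Let $z\in E_{k+1}\setminus E_k$. Then $z$ is obtained from one or two elements of $E_k$ and lies above them. At least one of them is outside $E_{k-1}$, since otherwise $z\in E_k$. So $z$ lies strictly above an element of $E_k\setminus E_{k-1}$.

If all the sets $E_k\setminus E_{k-1}$ were nonempty, K\H{o}nig's lemma would give an infinite strictly ascending chain in $\m P$. Hence some $E=E_k$ equals $E_{k+1}$.

Let $E'$ be the finite set of all meets of nonempty subsets of $E$. It is closed under meets, and under joins by distributivity. The maps $c\mapsto p\ld_{\m P}c$, $c\mapsto c\rd_{\m P}p$ and $c\mapsto p\to_{\m P}c$ preserve meets, so $R(c)\subseteq E'$ for $c\in E'$. Therefore $D\subseteq E'$.
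\end{proof}

For $a\in A$ let $\gamma(a)$ be the least element of $D$ above $a$. It exists because $D$ is finite, is closed under meets and contains $\ut$. Thus
\begin{equation}\label{e:adj}
\gamma(a)\le d\iff a\le d\qquad(a\in A,\ d\in D).
\end{equation}
Since $D$ is closed under joins, $\gamma$ preserves binary joins on all of $A$. Define $x\circ y=\gamma(xy)$ for $x,y\in D$, and put $\m D=\pair{D,\wedge,\vee,\circ,\ut}$.

\begin{theorem}\label{t:main}
The finite sublattice $D\supseteq B$ of $\m A$ has the following properties.
\begin{enumerate}[(i)]
\item $\gamma$ restricts to a homomorphism from $\m P$ onto $\m D$. In particular, $\m D$ is an integral distributive $\ell$-monoid.
\item The operations $\ld,\rd,\to,\ominus$ exist in $\m D$.
\item Let $x,y\in D$ and $*\in\{\cdot,\ld,\rd,\to,\ominus\}$. If $x*y$ exists in $\m A$ and belongs to $D$, then it is also the value of the corresponding operation of $\m D$.
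\item Every automorphism of $\m A$ that maps $B$ onto $B$ restricts to an automorphism of $\m D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $p,q\in P$ and $d\in D$. As $p\ld_{\m P}d\in D$,
\[
pq\le d\iff q\le p\ld_{\m P}d\iff\gamma(q)\le p\ld_{\m P}d\iff p\gamma(q)\le d.
\]
Using $d\rd_{\m P}\gamma(q)\in D$ in the same way, we see that this is equivalent to $\gamma(p)\gamma(q)\le d$. Hence $\gamma(pq)=\gamma(p)\circ\gamma(q)$. The same argument with $\to_{\m P}$ gives $\gamma(p\wedge q)=\gamma(\gamma(p)\wedge\gamma(q))=\gamma(p)\wedge\gamma(q)$. Finally, $\gamma$ preserves joins and fixes $D$ pointwise.

(ii) For $x,y,z\in D$, \eqref{e:adj} gives
\begin{equation}\label{e:same}
x\circ z\le y\iff xz\le y.
\end{equation}
So $x\ld_{\m P}y$, which belongs to $D$, is the left residual in $\m D$. The right residual is analogous, and $\to$ and $\ominus$ exist because $D$ is a finite distributive lattice.

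(iii) For the product this is immediate. Each of the other four values is the greatest or least solution $z$ of an inequality. For $z\in D$, that inequality has the same meaning in $\m D$ as in $\m A$, by \eqref{e:same} and because $D$ is a sublattice.

(iv) Such an automorphism restricts to an automorphism of $\m P$, and so preserves the residuals of $\m P$. It therefore maps $D$ onto $D$ and commutes with $\gamma$.
\end{proof}

\section{The finite embeddability property for double Heyting residuated lattices}\label{s:double}

A \emph{guarded clause} is the universal closure of a formula
\[
s_1\le l_1\ \&\ \cdots\ \&\ s_k\le l_k\ \Longrightarrow\ t_1\le t_1'\ \text{ or }\ \cdots\ \text{ or }\ t_r\le t_r'.
\]
Here $k,r\geq0$, all terms are built from $\wedge,\vee,\cdot,\ut$ (and $0$, if it is in the language), and multiplication does not occur in $l_1,\dots,l_k$. Every positive universal sentence in this language is equivalent to a conjunction of guarded clauses, and so is every universal lattice sentence. A guarded clause of neither form is $xy\le0\Rightarrow x\wedge y\le0$.

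\begin{theorem}\label{t:double}
Fix any subset of $\{\ld,\rd,\to,\ominus,0\}$ and a set $\Sigma$ of guarded clauses. The class of integral distributive $\ell$-monoids that are equipped with the chosen operations and satisfy $\Sigma$ has the FEP. In particular, the variety of double Heyting residuated lattices has the FEP, as do all its subvarieties defined by equations in $\wedge,\vee,\cdot,0,\ut$.
\end{theorem}

\begin{proof}
Let $\m A$ belong to the class and let $B\subseteq A$ be finite. We may assume that $B$ contains $\ut$, and also $0$ if it is in the language. By Theorem~\ref{t:main}, $\m D$ carries the chosen operations, and the inclusion $B\subseteq D$ preserves them wherever their values lie in $B$.

It remains to show that $\m D$ satisfies $\Sigma$. For a term $t$ occurring in a guarded clause and a tuple $\bar x$ from $D$, Theorem~\ref{t:main}(i) gives $t^{\m D}(\bar x)=\gamma(t^{\m A}(\bar x))$. If $l$ does not contain multiplication, then $l^{\m D}(\bar x)=l^{\m A}(\bar x)\in D$. Suppose the premises of a clause in $\Sigma$ hold at $\bar x$ in $\m D$. By \eqref{e:adj} they hold in $\m A$, so $t_j^{\m A}(\bar x)\le t_j'^{\m A}(\bar x)$ for some $j$. Applying $\gamma$ gives the same inequality in $\m D$.
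\end{proof}

An \emph{operator} on a bounded lattice is a finitary operation $f$ that preserves finite joins, including $0$, in each argument. Its \emph{$i$th residual} returns the greatest $x_i$ with $f(x_1,\dots,x_k)\le y$, as a function of $y$ and the other arguments. Dual operators and their residuals are defined dually. No integrality is assumed for these operations. Because $D$ is a sublattice, they can be handled by the approximation device of McKinsey and Tarski \cite{MT44}.

\begin{theorem}\label{t:operators}
Suppose that $0$ is in the language of a class $\mathcal K$ as in Theorem~\ref{t:double}. Add symbols for any family of operators and dual operators, and for any of their residuals. The class of all corresponding expansions of members of $\mathcal K$ has the FEP.
\end{theorem}

\begin{proof}
Keep the notation of the previous proof. For an operator $f$ put $f^{\m D}(\bar x)=\gamma(f(\bar x))$. Since $\gamma\colon A\to D$ preserves finite joins and $D$ is a bounded sublattice, $f^{\m D}$ is an operator. As $D$ is finite, all its residuals exist. For $\bar x$ and $y$ in $D$ we have $f^{\m D}(\bar x)\le y\iff f(\bar x)\le y$. Hence each value of $f$, or of one of its residuals, that lies in $D$ is preserved. For a dual operator, replace $\gamma(a)$ by the greatest element of $D$ below $a$ and argue dually.
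\end{proof}

\section{The finite embeddability property for involutive Heyting residuated lattices}\label{s:inv}

The sublattice $D$ of an involutive algebra need not be closed under negation; Remark~\ref{r:notclosed} will show that this cannot be repaired by a better choice of $D$. We therefore pass to an algebra of pairs.

\subsection{Twist structures}

The construction below comes from work of Chu \cite{Bar79} and of Tsinakis and Wille \cite{TW06}. When $\delta$ is the identity, it is the algebra $\mathbf{Tw}(\m H,0)$ of Busaniche, Galatos and Marcos \cite{BGM}. We include the verification because we need an arbitrary $\delta$.

Let $\m H$ be a distributive integral residuated lattice with $0$, and let $\delta$ be an automorphism of $\m H$ satisfying \eqref{e:rot}. Put $K=\{(a,b)\in H^2\mid ab=0\}$, and let $(a,b)\le(c,d)$ mean that $a\le c$ and $d\le b$. Define
\begin{gather*}
(a,b)(c,d)=\bigl(ac,\ (c\ld b)\wedge(d\rd\delta a)\bigr),\\
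\nn(a,b)=(b,\delta a),\qquad\neg(a,b)=(\delta^{-1}b,a).
\end{gather*}

\begin{lemma}\label{l:twist}
These operations make $K$ into a distributive involutive integral residuated lattice $\m K(\m H,\delta)$, with top $(\ut,0)$, bottom $(0,\ut)$ and negations $\nn$ and $\neg$. It is $n$-periodic if $\delta^n$ is the identity. For $k\geq1$,
\begin{equation}\label{e:prod}
\prod_{i=1}^k(a_i,b_i)=\Bigl(a_1\cdots a_k,\ \bigwedge_{i=1}^k(a_{i+1}\cdots a_k)\ld b_i\rd\delta(a_1\cdots a_{i-1})\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $ab=cd=0$, then $(a\wedge c)(b\vee d)=0=(a\vee c)(b\wedge d)$. So $K$ is a sublattice of the product of $\m H$ with its order dual, and is distributive. It is closed under the product because $ac(c\ld b)\le ab=0$. By \eqref{e:rot} it is closed under $\nn$ and $\neg$, which are mutually inverse and order-reversing.

For $(a,b)\in K$ we have $b\le a\ld0$ and, by \eqref{e:rot}, $b\le0\rd\delta a$. Hence $(\ut,0)$ is a two-sided identity. Residuals preserve meets in the numerator and satisfy
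\[
y\ld(x\ld z)=(xy)\ld z,\qquad(z\rd y)\rd x=z\rd(xy),\qquad(x\ld z)\rd y=x\ld(z\rd y).
\]
By these laws, both bracketings of a triple product expand to \eqref{e:prod} with $k=3$. This proves associativity, and \eqref{e:prod} follows in general by induction.

Let $x=(a,b)$, $y=(c,d)$ and $z=(f,g)$. Then $xy\le z$ holds exactly when
\[
ac\le f,\qquad cg\le b,\qquad g\cdot\delta a\le d.
\]
Since $y\cdot\nn z=(cg,\ (g\ld d)\wedge(\delta f\rd\delta c))$ and $\nn x=(b,\delta a)$, the same three inequalities express $y\cdot\nn z\le\nn x$. Thus $xy\le z\iff y\cdot\nn z\le\nn x$. Substituting $(\neg z,x,\neg y)$ for $(x,y,z)$ gives $\neg z\cdot x\le\neg y\iff xy\le z$. Therefore the product is residuated, with $z\rd y=\neg(y\cdot\nn z)$ and $x\ld z=\nn(\neg z\cdot x)$. Taking $z=(0,\ut)$ shows that $\nn$ and $\neg$ are the two negations. Lastly, $\nn\nn(a,b)=(\delta a,\delta b)$.
\end{proof}

\subsection{The embedding}

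We call an inequality
\begin{equation}\label{e:linear}
x_1\cdots x_k\le w_1\vee\cdots\vee w_r
\end{equation}
a \emph{linear equation} if each $w_j$ is a nonempty product of distinct variables from $x_1,\dots,x_k$. Examples are $xy\le yx$, which expresses commutativity, and $xyz\le yxz\vee xzy$.

\begin{theorem}\label{t:inv}
Let $n\geq1$ and let $\Sigma$ be a set, possibly empty, of linear equations. The variety of $n$-periodic involutive Heyting residuated lattices satisfying $\Sigma$ has the FEP. So does the variety of $n$-periodic distributive involutive integral residuated lattices satisfying $\Sigma$.
\end{theorem}

\begin{proof}
Let $\m A$ belong to either variety and let $B\subseteq A$ be finite. Since $\nn^{2n}$ is the identity, we may assume that $B$ contains $0$ and $\ut$ and is closed under $\nn$ and $\neg$. Let $\m D$ be given by Theorem~\ref{t:main}. By part (iv) of that theorem, $\delta$ restricts to an automorphism of $\m D$. It satisfies \eqref{e:rot} there, because $x\circ y=0$ if and only if $xy=0$. Hence $\m K=\m K(\m D,\delta)$ is a finite $n$-periodic distributive involutive integral residuated lattice. Being finite, it has a Heyting implication.

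\emph{The set $B$ embeds in $\m K$.} Define $\iota(x)=(x,\nn x)$ for $x\in B$. This is an injection into $K$, and it preserves $0$, $\ut$, $\nn$ and $\neg$. It preserves the meets and joins that lie in $B$, by the De Morgan laws and because $D$ is a sublattice.

Suppose that $x,y,xy\in B$. By \eqref{e:inv}, both $y\ld\nn x$ and $\nn y\rd\delta x$ equal $\nn(xy)\in D$ in $\m A$. By Theorem~\ref{t:main}(iii) they have the same value in $\m D$, and $x\circ y=xy$. Thus $\iota(x)\iota(y)=\iota(xy)$.

If $x,y,x\ld y\in B$, then $\neg y$ and $\neg y\cdot x=\neg(x\ld y)$ belong to $B$. Therefore
\[
\iota(x\ld y)=\nn(\neg\iota(y)\cdot\iota(x))=\iota(x)\ld\iota(y).
\]
The other residual is treated in the same way.

Suppose that $x,y\in B$ and that $z=x\to y$ exists in $\m A$ and lies in $B$. For $(a,b)\in K$, computing in $\m A$, we obtain
\begin{align*}
(a,b)\wedge\iota(x)\le\iota(y)
&\iff a\wedge x\le y\ \text{ and }\ \nn y\le b\vee\nn x\\
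&\iff a\wedge x\le y\ \text{ and }\ \neg b\wedge x\le y\\
&\iff a\le z\ \text{ and }\ \neg b\le z\\
&\iff (a,b)\le\iota(z).
\end{align*}
Here we used that all joins of $\m D$ are joins of $\m A$. So $\iota(z)=\iota(x)\to\iota(y)$.

\emph{The algebra $\m K$ satisfies $\Sigma$.} Evaluate an equation \eqref{e:linear} of $\Sigma$ at $x_i=(a_i,b_i)\in K$. The required inequality between first coordinates holds because $\m D$ is a homomorphic image of a subreduct of $\m A$.

For the second coordinates, let $\bar a^{\,i}$ be the tuple $\bar a=(a_1,\dots,a_k)$ with $a_i$ replaced by $\neg b_i\in A$. In $\m A$, \eqref{e:rot} gives
\[
v\cdot c\cdot\delta u\le b\iff\neg b\cdot v\cdot c\cdot\delta u=0\iff u\cdot\neg b\cdot v\cdot c=0.
\]
Let $w$ be a nonempty product of distinct variables and let $c\in D$. Combining the last display with \eqref{e:prod}, \eqref{e:adj} and Theorem~\ref{t:main}(i), we find that $c$ lies below the second coordinate of $w^{\m K}(\bar x)$ if and only if
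\begin{equation}\label{e:second}
w^{\m A}(\bar a^{\,i})\,c=0\quad\text{for every $i$ such that $x_i$ occurs in $w$}.
\end{equation}
Now let $c$ be the meet of the second coordinates of $w_1,\dots,w_r$, and fix $i$. If $x_i$ occurs in $w_j$, then $w_j(\bar a^{\,i})c=0$. If it does not, choose a variable $x_l$ of $w_j$. Since $a_l\le\neg b_l$,
\[
w_j(\bar a^{\,i})\,c=w_j(\bar a)\,c\le w_j(\bar a^{\,l})\,c=0.
\]
As \eqref{e:linear} holds in $\m A$, we obtain \eqref{e:second} for $w=x_1\cdots x_k$. This is the required inequality between second coordinates.
\end{proof}

\begin{corollary}
The varieties in Theorem~\ref{t:inv} have decidable universal theories whenever $\Sigma$ is finite. So does the variety of double Heyting residuated lattices.
\end{corollary}

\section{The limits of finite embeddability in the involutive case}\label{s:limits}

\subsection{Periodicity}

The standard noncommutative analogues of MV-chains show that periodicity cannot be dropped from Theorem~\ref{t:inv}. In a nonabelian totally ordered group, choose noncommuting elements $u<x<\ut$. The interval $[u,\ut]$, with product $(y,z)\mapsto yz\vee u$, is an involutive Heyting residuated lattice in which $\nn y=y^{-1}u$ and $\delta y=u^{-1}yu$. Thus $x$ and $\delta x$ are distinct and comparable. No automorphism of a finite lattice moves an element to a distinct comparable one. Hence $\{u,x,\nn x,\delta x\}$ embeds in no finite involutive residuated lattice.

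\subsection{An algebra on the triangulated plane}

Writing $v$ for $u_1\vee\cdots\vee u_7$, consider the equation
\begin{equation}\tag{$\varepsilon$}
\bigwedge_{i=1}^{7}vu_i\ \le\ \bigvee_{1\le i<j\le7}v\,(u_i\wedge u_j).
\end{equation}
It will express that a point has at most six neighbours.

Let $S=\Z^2$. A \emph{triangle} is a set of the form $\{s,s+(1,0),s+(1,1)\}$ or $\{s,s+(0,1),s+(1,1)\}$. Each $s$ shares a triangle with exactly six other points, its \emph{neighbours} $s\pm(1,0)$, $s\pm(0,1)$ and $s\pm(1,1)$. For $X,Y\subseteq S$ put
\[
X*Y=\{s\mid\{p,q,s\}\text{ is a triangle for some }p\in X,\ q\in Y\}.
\]

Take two copies of the power set of $S$, with \emph{lower} elements $[X]$ and \emph{upper} elements $\pair X$. Place the second above the first, identifying $[S]$ with $\pair\emptyset$, and adjoin a new bottom $0$ and a new top $\ut$. The resulting lattice $T$ is the lattice of upper sets of an ordinal sum of four antichains, so it is a Heyting algebra. Let $\nn$ interchange $0$ with $\ut$, and $\pair X$ with $[S\setminus X]$. This is an order-reversing involution. Define a commutative product with identity $\ut$ and zero $0$ by setting, for $x,y\notin\{0,\ut\}$,
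\[
xy=\begin{cases}
0&\text{if }y\le\nn x,\\
[X*Y]&\text{if }y\nleq\nn x,\ x=\pair X\text{ and }y=\pair Y,\\
[\emptyset]&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l:T}
This defines a commutative involutive Heyting residuated lattice $\m T$, with negation $\nn$, that satisfies $(\varepsilon)$. Moreover, $\pair X\pair Y\pair W\neq0$ if and only if $(X*Y)\cap W\neq\emptyset$.
\end{lemma}

\begin{proof}
We claim that the relation $xy\le\nn w$ is symmetric in $x,y,w$. It holds if one of the three is $0$. If one of them is $\ut$, it says that the remaining two, $p$ and $q$, satisfy $p\le\nn q$. If none of them is $0$ or $\ut$, then $[\emptyset]\le\nn w$, and the relation fails exactly when $x=\pair X$, $y=\pair Y$, $w=\pair W$ and $(X*Y)\cap W\neq\emptyset$. All these conditions are symmetric, which proves the claim.

Consequently $xy\le w\iff x\cdot\nn w\le\nn y\iff y\le\nn(x\cdot\nn w)$. So the product is residuated and $x\ld0=\nn x$. For $x,y,w\notin\{0,\ut\}$, the element $(xy)w$ is $0$ if $xy\le\nn w$ and is $[\emptyset]$ otherwise. By symmetry it equals $x(yw)$. This proves associativity and the last assertion.

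We now verify $(\varepsilon)$. If $u_i\le u_j$ for some $i\neq j$, the left side is below $vu_i=v(u_i\wedge u_j)$. Otherwise the $u_i$ form an antichain, so they are all lower or all upper, and none is $[S]$. If they are lower, then $vu_i\le[S][S]=0$. If $u_i=\pair{X_i}$ for all $i$ and $X=\bigcup_iX_i$, then $(\varepsilon)$ says that
\[
\bigcap_i(X*X_i)\subseteq\bigcup_{i<j}X*(X_i\cap X_j).
\]
Let $s$ belong to the left side. Each $X_i$ contains a neighbour $q_i$ of $s$ that forms a triangle with $s$ and a point of $X$. Two of the seven points $q_i$ coincide, so $s$ belongs to the right side.
\end{proof}

Colour $S$ by $\chi(a,b)=a+2b\in\Z_7$. The six neighbours of $s$ have the six colours other than $\chi(s)$. In the six triangles containing $s$, the other two vertices have colours $\chi(s)+k$ and $\chi(s)+l$, where $\{k,l\}$ ranges over
\[
\Lambda=\bigl\{\{1,3\},\{2,3\},\{-1,2\},\{-1,-3\},\{-2,-3\},\{1,-2\}\bigr\}.
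\]
Each nonzero element of $\Z_7$ belongs to exactly two members of $\Lambda$.

\subsection{The reduction from tiling}

A \emph{domino system} is a finite nonempty set $\Theta$ with two relations $\Theta_1,\Theta_2\subseteq\Theta^2$. A \emph{tiling} is a map $\tau\colon\Z^2\to\Theta$ such that, for all $s$,
\[
(\tau(s),\tau(s+(1,0)))\in\Theta_1\quad\text{and}\quad(\tau(s),\tau(s+(0,1)))\in\Theta_2.
\]
By Berger's theorem \cite{Ber66}, it is undecidable whether a domino system has a tiling. By compactness, a tiling exists as soon as $\N^2$ can be tiled. Tilings are also used in \cite{GJKR}, where the grid comes from associativity in nonintegral algebras. Here it comes from $(\varepsilon)$.

Given a domino system, take variables $z$ and $x_{i,t}$ for $i\in\Z_7$ and $t\in\Theta$. Put $d_i=\bigvee_tx_{i,t}$ and $m=\bigvee_id_i$. Let $q_\Theta$ be the quasi-equation with conclusion $m\le z$ and the following premises:
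\begin{enumerate}[(P1)]
\item $m\cdot m\cdot z=0$;
\item $x_{i,t}\wedge x_{j,t'}\le z$ whenever $(i,t)\neq(j,t')$;
\item $d_i\wedge\nn(d_{i+k}d_{i+l})\le z$ for all $i$ and all $\{k,l\}\in\Lambda$;
\item $m\cdot x_{i,t}\cdot x_{i+k,t'}=0$ for all $i$, all $k\in\{1,2\}$ and all $(t,t')\notin\Theta_k$.
\end{enumerate}

\begin{lemma}\label{l:forward}
If there is a tiling, then $q_\Theta$ fails in $\m T$.
\end{lemma}

\begin{proof}
Given a tiling $\tau$, put $z=\pair\emptyset$ and $x_{i,t}=\pair{\{s\mid\chi(s)=i,\ \tau(s)=t\}}$. Then $m=\pair S\nleq z$, and (P2) is clear. Premises (P1) and (P4) follow from the last assertion of Lemma~\ref{l:T}, since the neighbours of $s$ with colours $\chi(s)+1$ and $\chi(s)+2$ are $s+(1,0)$ and $s+(0,1)$. For $\{k,l\}\in\Lambda$ we have $d_{i+k}d_{i+l}=[X]$ with $X\supseteq\chi^{-1}(i)$, which gives (P3).
\end{proof}

\begin{lemma}\label{l:backward}
If $q_\Theta$ fails in a commutative distributive involutive integral residuated lattice satisfying $(\varepsilon)$, then there is a tiling.
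\end{lemma}

\begin{proof}
Fix elements that satisfy (P1)--(P4) and $m\nleq z$. Call a prime lattice filter \emph{live} if it contains $m$ and omits $z$. Live filters exist by the prime filter theorem. By primeness and (P2), a live filter contains exactly one $x_{i,t}$. We call $i$ its \emph{colour} and $t$ its \emph{tile}. Let $\equiv$ be the equivalence relation on live filters generated by inclusion. Equivalent filters have the same colour and the same tile.

For a prime filter $F$, the set
\[
F^*=\{a\mid fa\neq0\text{ for all }f\in F\}=\{a\mid\nn a\notin F\}
\]
is again a prime filter. Call a triple of filters $(F_1,F_2,F_3)$ \emph{consistent} if $f_1f_2f_3\neq0$ whenever $f_i\in F_i$. In that case $F_3$ is disjoint from the ideal
\[
\{a\mid f_1f_2a=0\text{ for some }f_1\in F_1,\ f_2\in F_2\}.
\]
So $F_3$, and likewise $F_1$ or $F_2$, can be enlarged to a prime filter without losing consistency. If all three filters of a consistent triple contain $m$, then none contains $z$, by (P1).

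Call live filters $F$ and $G$ of distinct colours $i$ and $j$ \emph{adjacent} if $(F,G,\ua d_h)$ is consistent for some $h\notin\{i,j\}$.

\smallskip
\emph{Claim 1. If $F$ is live of colour $i$ and $\{k,l\}\in\Lambda$, there are live filters $G$ and $G'$ of colours $i+k$ and $i+l$ such that $F,G,G'$ are pairwise adjacent.}

By (P3), $\nn(d_{i+k}d_{i+l})\notin F$. Thus $d_{i+k}d_{i+l}\in F^*$, and $(F,\ua d_{i+k},\ua d_{i+l})$ is consistent. Enlarge the last two filters in turn to prime filters $G$ and $G'$, keeping consistency. They contain $m$, so they are live. For each pair among $F,G,G'$, the colour of the third filter witnesses adjacency.

\smallskip
\emph{Claim 2. If $G$ and $G'$ have the same colour and are both adjacent to $F$, then $G\equiv G'$.}

Let $i$ be the colour of $F$ and $j$ that of $G$ and $G'$. Take $g\in G$ and $g'\in G'$. We show that $g\wedge g'\nleq z$; for this we may assume that $g,g'\le d_j$. In $(\varepsilon)$ let $u_1=g$ and $u_2=g'$, and let $u_3,\dots,u_7$ be the five elements $d_h$ with $h\notin\{i,j\}$. Then $v\le m$, and $vg,vg'\in F^*$ by adjacency.

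For $h\notin\{i,j\}$, the residue $h-i$ belongs to two members of $\Lambda$. We can therefore choose $\{h-i,l\}\in\Lambda$ with $i+l\notin\{i,j\}$. Then $d_{i+l}\le v$, and $d_{i+l}d_h\in F^*$ as in Claim~1. Hence $vd_h\in F^*$.

The left side of $(\varepsilon)$ thus lies in the prime filter $F^*$, and so $v(u_a\wedge u_b)\in F^*$ for some $a<b$. Since $m\in F$, this gives $m\cdot m\cdot(u_a\wedge u_b)\neq0$. By (P1), $u_a\wedge u_b\nleq z$. By (P2) and distributivity, $d_h\wedge d_{h'}\le z$ for $h\neq h'$. Hence $(a,b)=(1,2)$, that is, $g\wedge g'\nleq z$.

It follows that $G\cup G'$ extends to a prime filter omitting $z$. That filter is live and includes both $G$ and $G'$, which proves the claim.

\smallskip
Let $k\in\Z_7$ be nonzero and let $F$ be live of colour $i$. By the two claims, the filters of colour $i+k$ adjacent to $F$ exist and all lie in one $\equiv$-class. If $F\subseteq F'$ are live, every filter adjacent to $F'$ is adjacent to $F$. So this class depends only on the class of $F$, and we obtain a map $\sigma_k$ on the set of $\equiv$-classes.

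Claim~1 for the pair $\{1,3\}$ gives $\sigma_2\sigma_1=\sigma_3$, and for the pair $\{2,3\}$ it gives $\sigma_1\sigma_2=\sigma_3$. Thus $\sigma_1$ and $\sigma_2$ commute.

Finally, let $k\in\{1,2\}$, and let $F$ and $G$ be adjacent, with colours $i$ and $i+k$ and tiles $t$ and $t'$. Then $m\cdot x_{i,t}\cdot x_{i+k,t'}\neq0$, so $(t,t')\in\Theta_k$ by (P4). For any class $C$, assigning to $(a,b)$ the tile of $\sigma_1^a\sigma_2^b(C)$ therefore tiles $\N^2$.
\end{proof}

\begin{theorem}\label{t:undec}
The variety of commutative distributive involutive integral residuated lattices satisfying $(\varepsilon)$ has an undecidable quasi-equational theory and lacks the FEP. The same holds for the variety of commutative involutive Heyting residuated lattices satisfying $(\varepsilon)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:T}, \ref{l:forward} and~\ref{l:backward}, $q_\Theta$ holds in either variety if and only if the domino system has no tiling. Both varieties are finitely axiomatized, so the FEP would make this decidable.
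\end{proof}

\begin{remark}\label{r:notclosed}
The double Heyting residuated lattices satisfying commutativity and $(\varepsilon)$ do have the FEP, by Theorem~\ref{t:double}. The undecidability is therefore caused by the involution. It also follows that no sublattice with the properties in Theorem~\ref{t:main} can in general be chosen closed under $\nn$. For such a choice $\m D$ would be involutive and would inherit commutativity and $(\varepsilon)$, contradicting Theorem~\ref{t:undec}.
\end{remark}

The equation $(\varepsilon)$ involves meets. We do not know whether Theorem~\ref{t:inv} extends from linear equations to all equations in $\vee,\cdot,\ut$, and in particular to $x^k\approx x^{k+1}$ for $k\geq2$.

\begin{thebibliography}{99}

\bibitem{Bar79} M.~Barr, \emph{$*$-Autonomous Categories}, with an appendix by P.-H.~Chu, Lecture Notes in Math. 752, Springer, 1979.

\bibitem{Ber66} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).

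\bibitem{BvA02} W.~J.~Blok and C.~J.~van Alten, \emph{The finite embeddability property for residuated lattices, pocrims and BCK-algebras}, Algebra Universalis 48 (2002), 253--271.

\bibitem{BvA05} W.~J.~Blok and C.~J.~van Alten, \emph{On the finite embeddability property for residuated ordered groupoids}, Trans. Amer. Math. Soc. 357 (2005), 4141--4157.

\bibitem{Bra91} R.~T.~Brady, \emph{Gentzenization and decidability of some contraction-less relevant logics}, J. Philos. Logic 20 (1991), 97--117.

\bibitem{BGM} M.~Busaniche, N.~Galatos and M.~A.~Marcos, \emph{Twist structures and Nelson conuclei}, arXiv:2107.14198.

\bibitem{Bus11} W.~Buszkowski, \emph{Interpolation and FEP for logics of residuated algebras}, Log. J. IGPL 19 (2011), 437--454.

\bibitem{DKT} B.~A.~Davey, T.~Kowalski and C.~J.~Taylor, \emph{Splittings in varieties of logic}, arXiv:2509.11623.

\bibitem{GJ17} N.~Galatos and P.~Jipsen, \emph{Distributive residuated frames and generalized bunched implication algebras}, Algebra Universalis 78 (2017), 303--336.

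\bibitem{GJKR} N.~Galatos, P.~Jipsen, S.~B.~Knudstorp and R.~Ramanayake, \emph{The logic of bunched implications is undecidable}, arXiv:2603.01595.

\bibitem{GSTZ} J.~Gil-F\'erez, L.~Spada, C.~Tsinakis and H.~Zhou, \emph{Join-completions of ordered algebras}, arXiv:1708.04990.

\bibitem{Hig52} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem{Koz11} M.~Kozak, \emph{Cyclic involutive distributive full Lambek calculus is decidable}, J. Logic Comput. 21 (2011), 231--252.

\bibitem{MT44} J.~C.~C.~McKinsey and A.~Tarski, \emph{The algebra of topology}, Ann. of Math. (2) 45 (1944), 141--191.

\bibitem{TW06} C.~Tsinakis and A.~M.~Wille, \emph{Minimal varieties of involutive residuated lattices}, Studia Logica 83 (2006), 407--423.

\end{thebibliography}

\end{document}
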